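\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[A short proof of an estimate for the K\"uhnel conjecture]
{A short proof of an estimate \\ for the K\"uhnel conjecture on embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Heawood inequality bounds from below the genus of a surface that contains a complete graph.
K\"uhnel conjectured a similar bound, of order $n^{k+1}$, for the $k$-th Betti number of a $2k$-dimensional manifold that contains the $k$-skeleton of the $n$-simplex.
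Dzhenzher and Skopenkov proved a bound of order $n^2$.
We give a short self-contained proof of their theorem, which yields the exponent $k+1$ at no extra cost.
It consists of one count of crossings and one identity in characteristic~$2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

\subsection*{Main results}

A sphere with $g$ handles can contain the complete graph on $n\ge3$ vertices only if $12g\ge(n-3)(n-4)$.
This is the Heawood inequality.
K\"uhnel proposed to extend it to higher dimensions, with the graph replaced by the $k$-skeleton $\Delta_n^k$ of the $n$-simplex, and the surface by a manifold of dimension $2k$.
The quadratic estimate of Dzhenzher and Skopenkov \cite{DS22} is a step towards this conjecture.
We prove a stronger estimate by a simpler argument.

\smallskip
\emph{Notation and conventions.}
Throughout, $k\ge1$ and $[n]:=\{1,\dots,n\}$.
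Complexes are finite.
Manifolds are compact and piecewise linear (PL), and boundary is allowed.
Embeddings need only be topological.
For a $2k$-manifold $M$ put $\beta_k(M):=\dim H_k(M;\Z_2)$.

\begin{theorem}[Skeleton]\label{t:skel}
Let $n\ge3k+1$. Every $2k$-manifold $M$ into which $\Delta_n^k$ embeds satisfies
\[
\beta_k(M)\ge\frac1{2^k}\left(\frac{n-3k-1}{k+1}\right)^{k+1}.
\]
\end{theorem}

The \emph{joinpower} $[n]^{*k+1}$ is the join of $k+1$ copies of $[n]$.
Its vertices are the pairs $(i,u)\in[k+1]\times[n]$.
Its $k$-faces are identified with the sequences $\sigma\in[n]^{k+1}$, the face $\sigma$ having the vertices $(i,\sigma_i)$.

\begin{theorem}[Joinpower]\label{t:join}
Let $n\ge2$. Every $2k$-manifold $M$ into which $[n]^{*k+1}$ embeds satisfies
\[
\beta_k(M)\ge\frac{(n-2)^{k+1}}{2^k}.
\]
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{DS22}, whose bounds are respectively
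\[
\frac{(n-4k-2)^2}{2^k(k+1)^2}\quad\text{for }n\ge5k+3,
\qquad\text{and}\qquad
\frac{(n-3)^2}{2^k}\quad\text{for }n\ge4.
\]
As in \cite{DS22}, the first theorem follows from the second.
Indeed, $\Delta_n^k$ contains $[m]^{*k+1}$ for $m=\lfloor\frac{n+1}{k+1}\rfloor$, and $m-2\ge\frac{n-3k-1}{k+1}$.

Estimates linear in $n$ were obtained in \cite{GMP+,PT19}.
For $k=1$, a quadratic estimate for $\Z_2$-embeddings (defined below) is due to Fulek and Kyn\v cl \cite{FK19}.
An approach to the conjecture for PL embeddings through Lefschetz theorems is given in \cite{Ad18,AP24}; it is disputed in \cite[\S6]{DS22}.
The work closest to ours is the recent paper of Adiprasito and Hakavuori \cite{AH26}.
Remark~\ref{r:known} explains what is shared with it and what is simpler here.

With a different choice of weights, the same argument gives the conjectured constant.
The following result is proved in the appendix and is not used elsewhere.

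\begin{theorem}[K\"uhnel inequality]\label{t:kuh}
Let $n\ge2k+2$. Every $2k$-manifold $M$ into which $\Delta_n^k$ embeds satisfies
\[
\binom{2k+1}{k+1}\beta_k(M)\ge\binom{n-k-1}{k+1}.
\]
\end{theorem}

For closed $(k-1)$-connected $M$ we have $\beta_k(M)=|\chi(M)-2|$, so this is the inequality of \cite[Conjecture~B]{Ku94}.

\subsection*{The topological lemma and the algebraic lemma}

Theorem~\ref{t:join} is deduced below from two independent lemmas.
First we recall some standard notions.

A PL map $h$ of a $k$-dimensional cell complex to $\Int M$ or to $\R^{2k}$ is \emph{generic} if
\begin{itemize}
\item its restriction to each cell has finitely many self-intersections, and
\item the images of two disjoint closed cells $\xi,\eta$ are disjoint unless both are $k$-cells, in which case the images meet in finitely many transversal crossings.
\end{itemize}
We write $h\xi\cdot h\eta\in\Z_2$ for the parity of the number of these crossings.
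By general position \cite[Chapter~5]{RS72}, any continuous map is approximated by generic ones, and it need not be changed on a subcomplex where it is already generic.

A \emph{$\Z_2$-embedding} is a generic map $f$ such that $f\sigma\cdot f\tau=0$ for all disjoint $k$-faces $\sigma,\tau$.
An embedding, or any continuous map under which disjoint faces have disjoint images, becomes a $\Z_2$-embedding after being pushed into $\Int M$ and slightly perturbed.
\emph{We prove all three theorems for $\Z_2$-embeddings.}

Let $F$ be a field of characteristic $2$.
A \emph{$k$-cycle over $F$} in a $k$-complex is a function $\sigma\mapsto x_\sigma\in F$ on the $k$-faces such that $\sum_{\sigma\supset e}x_\sigma=0$ for every $(k-1)$-face $e$.
The space $H_k(M;F)=H_k(M;\Z_2)\otimes F$ has dimension $\beta_k(M)$.
The mod~$2$ intersection form extends to a symmetric $F$-bilinear form $\cap$ on this space.
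A sum over $\{\sigma,\tau\}$ always runs over the unordered pairs of \emph{disjoint} $k$-faces.

\begin{lemma}[Crossings; proved in \S\ref{s:top}]\label{l:cross}
Let $x^1,y^1,\dots,x^r,y^r$ be $k$-cycles over $F$ in a $(k-1)$-connected $k$-complex $K$. Put
\[
d_{\sigma\tau}:=\sum_j x^j_\sigma y^j_\tau,\qquad c_{\sigma\tau}:=d_{\sigma\tau}+d_{\tau\sigma}.
\]
Assume that $d_{\sigma\sigma}=0$ for all $\sigma$, and that $c_{\sigma\tau}=0$ whenever $\sigma$ and $\tau$ share a vertex.
Then for every $\Z_2$-embedding $f\colon K\to M$ and every generic map $g\colon K\to\R^{2k}$,
\[
\sum_j f_*x^j\cap f_*y^j=\sum_{\{\sigma,\tau\}}c_{\sigma\tau}\,(g\sigma\cdot g\tau).
\]
\end{lemma}

For $g$ we use a \emph{moment map}: send the vertices to distinct points of the curve $(\theta,\theta^2,\dots,\theta^{2k})$ and extend linearly.
It is well known that this map is generic, and that $g\sigma\cdot g\tau=1$ exactly when the vertices of $\sigma$ and $\tau$ alternate along the curve.
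(Any $2k+1$ points of the curve are affinely independent.
The unique affine dependence between the points with parameters $\theta_1<\dots<\theta_{2k+2}$ has the coefficients $\prod_{j\ne i}(\theta_i-\theta_j)^{-1}$, whose signs alternate.)

Now assign an indeterminate $t_{i,u}$ to each vertex $(i,u)$ of $[n]^{*k+1}$.
Let $F$ be the field of rational functions in these indeterminates over $\Z_2$. Put
\[
W_i:=\Bigl\{w\in F^n\ :\ \sum_u w_u=\sum_u t_{i,u}w_u=0\Bigr\},
\qquad W:=W_1\otimes\dots\otimes W_{k+1}.
\]
Then $\dim W=(n-2)^{k+1}$.
The elements of $W$ are functions on the $k$-faces.
They are the sums of \emph{products} $z_\sigma=\prod_i w^i_{\sigma_i}$, where $w^i\in W_i$.

For $S\subset[k+1]$ put $\overline S:=[k+1]-S$, and for $z\in W$ define
\[
z^S_\sigma:=z_\sigma\prod_{i\in S}t_{i,\sigma_i}.
\]
Write $\sigma<\tau$ if $\sigma_i<\tau_i$ for all $i$.

\begin{lemma}[Squares; proved in \S\ref{s:alg}]\label{l:sq}
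Let $z\in W$. Then each $z^S$ is a $k$-cycle, and
\begin{equation}\label{e:sq}
\sum_{\sigma<\tau}z_\sigma z_\tau\prod_{i=1}^{k+1}(t_{i,\sigma_i}+t_{i,\tau_i})
=\sum_\sigma z_\sigma^2\prod_{i=1}^{k+1}t_{i,\sigma_i}.
\end{equation}
This element of $F$ is non-zero if $z\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:join}]
Let $f\colon[n]^{*k+1}\to M$ be a $\Z_2$-embedding.
Being a join of $k+1$ non-empty sets, $[n]^{*k+1}$ is $(k-1)$-connected \cite[Proposition~4.4.3]{Ma03}.
Let $g$ be a moment map with the vertices placed in lexicographic order.
Then $g\sigma\cdot g\tau=1$ if and only if $\sigma<\tau$ or $\tau<\sigma$.

Take a non-zero $z\in W$.
For the $2^k$ pairs of cycles $z^S,z^{\overline S}$ with $S\subset[k]$ we have
\[
d_{\sigma\tau}=z_\sigma z_\tau\,t_{k+1,\tau_{k+1}}\prod_{i=1}^{k}(t_{i,\sigma_i}+t_{i,\tau_i}),
\qquad
c_{\sigma\tau}=z_\sigma z_\tau\prod_{i=1}^{k+1}(t_{i,\sigma_i}+t_{i,\tau_i}).
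\]
So $d_{\sigma\sigma}=0$ because $k\ge1$, and $c_{\sigma\tau}=0$ if $\sigma_i=\tau_i$ for some $i$.
By Lemmas~\ref{l:cross} and~\ref{l:sq},
\[
\sum_{S\subset[k]}f_*z^S\cap f_*z^{\overline S}=\sum_{\sigma<\tau}c_{\sigma\tau}\ne0 .
\]
Hence $f_*z^S\ne0$ for some $S\subset[k]$.
Thus the linear map
\[
W\to H_k(M;F)^{2^k},\qquad z\mapsto(f_*z^S)_{S\subset[k]},
\]
is injective, and $(n-2)^{k+1}\le2^k\beta_k(M)$.
\end{proof}

\section{Idea of the proof and earlier work}\label{s:rem}

The proofs do not depend on this section.

\begin{remark}[Idea of the proof]\label{r:idea}
A $\Z_2$-embedding says nothing about faces that share a vertex, so we need weights vanishing on such pairs.
The product $\prod_i(t_{i,\sigma_i}+t_{i,\tau_i})$ is such a weight.
Expanding it produces the functions $z^S$, and $W$ is chosen so that all of them are cycles.

For $n=3$ the space $W$ is a line, and $c_{\sigma\tau}$ takes the same value on all disjoint pairs.
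The argument is then van Kampen's parity count.
For larger $n$ the indeterminates are essential.
Over a finite field of characteristic $2$, the right side of \eqref{e:sq} would be the square of a linear form, and so would vanish on a hyperplane.
\end{remark}

\begin{remark}[Relation to known proofs]\label{r:known}
(a) The proof in \cite{DS22} studies the intersection matrix of the octahedra in $[n]^{*k+1}$.
It establishes three properties of this matrix, passes from $k$ to $k-1$ by induction, and treats $k=1$ by rank estimates for block and tournament matrices, following \cite{FK19}.
Lemma~\ref{l:sq} replaces the octahedra, the induction and the rank estimates.
The use of the joinpower, and of its moment map, comes from \cite{DS22}.

(b) Lemma~\ref{l:cross} is a form of the obstruction of Pat\'ak and Tancer \cite{PT19}; see also \cite{KS21} and \cite[\S4]{DS22}.
The proof in \cite{DS22} deforms $f$ and then invokes the homotopy invariance of the van Kampen number.
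In \S\ref{s:top} a single count on the boundaries of prisms replaces both steps.

(c) The non-vanishing in Lemma~\ref{l:sq} is an elementary instance of anisotropy in characteristic $2$, an idea of Papadakis and Petrotou \cite{PP20}.
The space $W$ is a space of stresses of the kind used in bipartite rigidity \cite{KNN}.

(d) The link between anisotropy and the van Kampen obstruction appears in \cite{AH26}.
There a stress gives a cycle in the deleted product, weighted by determinants.
Its van Kampen number is identified with a square in the reduced face ring of a homology sphere (Theorem~B).
The moment curve then gives the Parseval--Rayleigh identity and anisotropy.
Our weights are such determinants for a special choice of columns, and \eqref{e:sq} is an identity of the same type.
So this mechanism should not be attributed to the present paper.

The simplification is that for the joinpower, with one indeterminate per vertex, everything splits into $k+1$ factors.
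The stresses form an explicit tensor product, the determinant is a product of binomials, and \eqref{e:sq} reduces to two one-line computations with a single factor.
The proof of Theorem~\ref{t:join} needs no face ring, auxiliary sphere, exterior algebra or embeddability criterion.

According to its introduction, Appendix~D of \cite{AH26} treats $\Z_2$-embeddings and maps to $2k$-manifolds.
We have seen only the opening sections of that paper, and the comparison above refers to them.
The appendix may well contain the inequalities of \S\ref{s:intro}, and we claim no priority for these.
\end{remark}

\section{Proof of Lemma~\ref{l:sq} (Squares)}\label{s:alg}

A function on $[n]^{k+1}$ is a $k$-cycle if and only if it sums to zero whenever one coordinate varies and the others are fixed.
If $z$ is a product, then $z^S$ is a product of vectors with zero sum, so it is a cycle.
The general case follows by linearity.

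To prove \eqref{e:sq}, consider on $W_i$ the bilinear form
\[
b_i(w,w'):=\sum_{u<v}(t_{i,u}+t_{i,v})\,w_uw'_v .
\]
Since $\sum_u w_u=\sum_v w'_v=0$, we have
\begin{gather*}
b_i(w,w')+b_i(w',w)=\sum_{u,v}(t_{i,u}+t_{i,v})\,w_uw'_v=0,\\
b_i(w,w)=\sum_u t_{i,u}w_u\sum_{v\ne u}w_v=\sum_u t_{i,u}w_u^2 .
\end{gather*}
The left side of \eqref{e:sq} is $b(z,z)$ for the form $b:=b_1\otimes\dots\otimes b_{k+1}$ on $W$.
By the first formula $b$ is symmetric.
As the characteristic is $2$, both sides of \eqref{e:sq} are therefore additive in $z$.
By the second formula they agree on products.
Hence they agree on $W$.

Finally, let $z\ne0$.
Clearing denominators, we may assume that all $z_\sigma$ are polynomials.
All exponents in $z_\sigma^2$ are even.
So in each monomial of $z_\sigma^2\prod_i t_{i,\sigma_i}$ the indeterminates with odd exponent are precisely those of the vertices of $\sigma$.
Thus terms with different $\sigma$ cannot cancel, and the right side of \eqref{e:sq} is non-zero.
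\qed

\section{Proof of Lemma~\ref{l:cross} (Crossings)}\label{s:top}

Let $I:=[0,1]$, let $L$ be the $(k-1)$-skeleton of $K$, and let
\[
X:=(K\times\{0,1\})\cup(L\times I).
\]
The $k$-cells of $X$ are the \emph{horizontal} cells $\sigma\times0$, $\sigma\times1$ and the \emph{vertical} cells $e\times I$, where $\sigma$ is a $k$-face and $e$ is a $(k-1)$-face of $K$.

Since $\dim fK<2k$, the component of $\Int M$ containing $fK$ contains a $2k$-ball disjoint from $fK$.
Identify $\R^{2k}$ with the interior of this ball, so that $g$ becomes a map to $M$.
Since $K$ is $(k-1)$-connected, $L$ contracts in $K$.
So $f|_L$ and $g|_L$ are both null-homotopic, and hence are homotopic in $\Int M$.
Therefore there is a generic map $h\colon X\to\Int M$ equal to $f$ on $K\times0$ and to $g$ on $K\times1$.

For a $k$-face $\sigma$ let $s_\sigma\in H_k(M;F)$ be the class of the $h$-image of the sphere $\partial(\sigma\times I)\subset X$.
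If $x$ is a $k$-cycle, then the vertical cells cancel in $\sum_\sigma x_\sigma\,\partial(\sigma\times I)$.
Also $g_*x=0$, because $gK$ lies in a ball. Hence
\begin{equation}\label{e:prism}
\sum_\sigma x_\sigma s_\sigma=f_*x+g_*x=f_*x .
\end{equation}
Below $\xi$ and $\eta$ denote $k$-cells of $X$. We have
\begin{align*}
\sum_j f_*x^j\cap f_*y^j
&\overset{(1)}=\sum_{\text{all }\sigma,\tau}d_{\sigma\tau}\,(s_\sigma\cap s_\tau)
\overset{(2)}=\sum_{\{\sigma,\tau\}}c_{\sigma\tau}\,(s_\sigma\cap s_\tau)\\
&\overset{(3)}=\sum_{\{\sigma,\tau\}}c_{\sigma\tau}
\sum_{\xi\subset\sigma\times I,\ \eta\subset\tau\times I}h\xi\cdot h\eta\\
&\overset{(4)}=\sum_{\{\sigma,\tau\}}c_{\sigma\tau}\,
(f\sigma\cdot f\tau+f\sigma\cdot g\tau+g\sigma\cdot f\tau+g\sigma\cdot g\tau)\\
&\overset{(5)}=\sum_{\{\sigma,\tau\}}c_{\sigma\tau}\,(g\sigma\cdot g\tau).
\end{align*}
The steps are justified as follows.
\begin{itemize}
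\item Step (1) is \eqref{e:prism}.

\item Step (2) uses the symmetry of $\cap$ and the two assumptions on $d$ and $c$.

\item Step (3) is the definition of $\cap$: for disjoint $\sigma,\tau$ the spheres $\partial(\sigma\times I)$ and $\partial(\tau\times I)$ are disjoint, and $h$ is generic.

\item Step (4) says that the terms involving a vertical cell cancel.
Fix disjoint cells $\xi=e\times I$ and $\eta$.
The total coefficient of $h\xi\cdot h\eta$ is the sum of $c_{\sigma\tau}$ over the disjoint $\sigma,\tau$ such that $\sigma\supset e$ and $\tau\times I\supset\eta$.
The word `disjoint' may be dropped, since $c_{\sigma\tau}=0$ for the other pairs.
For each $\tau$ the function $\sigma\mapsto c_{\sigma\tau}$ is a linear combination of the cycles $x^j,y^j$, so $\sum_{\sigma\supset e}c_{\sigma\tau}=0$.
Thus the coefficient is zero.

\item Step (5) holds because $f$ is a $\Z_2$-embedding and $fK\cap gK=\varnothing$. \qed
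\end{itemize}

This completes the proof of Theorems~\ref{t:skel} and~\ref{t:join}.

\section{Appendix: proof of Theorem~\ref{t:kuh} (K\"uhnel inequality)}\label{s:app}

Let $0,\dots,n$ be the vertices of the $(k-1)$-connected complex $\Delta_n^k$, and let $F:=\Z_2(t_0,\dots,t_n)$.
For a set $U$ of vertices let $V(U):=\prod_{\{u,v\}\subset U}(t_u+t_v)$ be the Vandermonde determinant.
In this section $S$ runs over the $(k+1)$-element subsets of $\{0,\dots,2k+1\}$, and $\overline S$ is the complementary subset.

\smallskip
\emph{The weights.}
For a $k$-face $\sigma$ put
\[
p^S_\sigma:=\det(t_u^m)_{m\in S,\,u\in\sigma}\big/V(\sigma).
\]
This is a symmetric polynomial, determined by $S$ and of degree at most $k+1$ in each variable, evaluated at $(t_u)_{u\in\sigma}$. We have
\begin{equation}\label{e:lap}
\sum_S p^S_\sigma p^{\overline S}_\tau=R_{\sigma\tau}:=\prod_{u\in\sigma,\ v\in\tau}(t_u+t_v)
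\qquad\text{and}\qquad
\sum_{S\ni0}p^S_\sigma p^{\overline S}_\sigma=0 .
\end{equation}
The first formula is the Laplace expansion of a Vandermonde determinant of size $2k+2$, divided by $V(\sigma)V(\tau)$.
The second sum, multiplied by $V(\sigma)^2$, is the Laplace expansion of the determinant with the columns
\[
(1,t_u,\dots,t_u^{2k+1})\quad\text{and}\quad(0,t_u,\dots,t_u^{2k+1}),\qquad u\in\sigma.
\]
This determinant is zero, because the $k+1\ge2$ pairs of columns all have the same difference.

\smallskip
\emph{The cycles.}
Let $A:=\{0,\dots,k+1\}$.
Let $J$ run over the $\binom{n-k-1}{k+1}$ sets of $k+1$ vertices outside $A$.
Define $z(J)_\sigma:=V((A\cup J)-\sigma)$ if $\sigma\subset A\cup J$, and $z(J)_\sigma:=0$ otherwise.
For $z=\sum_J\lambda_Jz(J)$ with $\lambda_J\in F$, put $z^S_\sigma:=p^S_\sigma z_\sigma$.

Each $z^S$ is a cycle.
It suffices to check this for $z=z(J)$ at a $(k-1)$-face $e\subset A\cup J$.
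Let $U:=(A\cup J)-e$, so that $|U|=k+3$. Then
\[
\sum_{\sigma\supset e}z^S_\sigma=\sum_{u\in U}p^S_{e\cup u}\,V(U-u).
\]
This is the determinant with the columns $(1,t_u,\dots,t_u^{k+1},p^S_{e\cup u})$, $u\in U$.
It is zero, since by the degree bound its last row is a linear combination of the others.

\smallskip
\emph{The quadratic form.}
Let $f\colon\Delta_n^k\to M$ be a $\Z_2$-embedding and $g$ a moment map.
By \eqref{e:lap}, Lemma~\ref{l:cross} applies to the pairs $z^S,z^{\overline S}$ with $S\ni0$. It gives
\[
\sum_{S\ni0}f_*z^S\cap f_*z^{\overline S}=Q(z):=\sum_{\{\sigma,\tau\}}z_\sigma z_\tau R_{\sigma\tau}\,(g\sigma\cdot g\tau).
\]
Take $g'$ close to $g$ such that $g\sqcup g'$ is generic.
Then $g\sigma\cdot g'\tau=g\sigma\cdot g\tau$ for disjoint faces, and $R_{\sigma\tau}=0$ for the other pairs.
So for two linear combinations $z,y$ of the $z(J)$,
\begin{align*}
Q(z+y)+Q(z)+Q(y)&=\sum_{\text{all }\sigma,\tau}z_\sigma y_\tau R_{\sigma\tau}\,(g\sigma\cdot g'\tau)\\
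&=\sum_S g_*z^S\cap g'_*y^{\overline S}=0,
\end{align*}
because $H_k(\R^{2k};F)=0$.
Thus $Q$ is additive.

For disjoint $\sigma,\tau\subset A\cup J$ we have $z(J)_\sigma z(J)_\tau R_{\sigma\tau}=V(A\cup J)$.
Exactly $2k+3$ such pairs alternate, one for each omitted vertex.
Hence $Q(z(J))=V(A\cup J)$, and
\[
Q(z)=\sum_J\lambda_J^2\,V(A\cup J).
\]

\emph{Conclusion.}
Suppose that $\lambda_J\ne0$ for some $J$.
Clear the denominators, and keep in the last sum only the monomials in which every $t_u$ with $u\in J$ has odd exponent.
This operation commutes with multiplication by squares.
It annihilates $V(A\cup J')$ for $J'\ne J$, because that polynomial omits some $t_u$ with $u\in J$.
It does not annihilate $V(A\cup J)$, whose monomials realize all orderings of the exponents $0,\dots,2k+2$, of which $k+1$ are odd.
So $Q(z)\ne0$.

Therefore the linear map $(\lambda_J)_J\mapsto(f_*z^S)_{S\ni0}$ is injective.
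Its domain has dimension $\binom{n-k-1}{k+1}$, and its target has dimension $\binom{2k+1}{k+1}\beta_k(M)$.
\qed

\end{document}
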